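\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\HH{\mathrm{H}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\pd{\partial}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that complete locally multiplicatively convex differential graded (dg) algebras and dg algebras with (free) entire functional calculus have equivalent localisations at abstract quasi-isomorphisms. An inverse to the forgetful functor is constructed directly, using two elementary estimates. No model structure, adjoint functor or theory of ideals is needed. One argument covers commutative, non-commutative and stacky algebras, and the base can be any commutative Banach ring.
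\end{abstract}

\title[Functional calculus and topological dg algebras]{Functional calculus and complete topological dg algebras, without model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Entire power series can be evaluated in any complete algebra whose topology comes from submultiplicative seminorms. Keeping these operations and discarding the topology gives an algebra with entire functional calculus (EFC) in the commutative case, and with free entire functional calculus (FEFC) in general \cite{Tay,Pir}. Their dg versions are the building blocks for derived analytic geometry in \cite{Pri1,Pri2}.

Many such algebras carry no suitable topology, since ideals need not be closed. The central comparison theorem of Pridham's paper \cite[Corollaries 1.19 and 3.3]{Pri2} says that the forgetful functor nevertheless becomes an equivalence of $\infty$-categories once quasi-isomorphisms are inverted, as does its restriction to any full subcategory containing the quasi-free algebras. Theorem \ref{mainthm} below reproves both assertions, and Proposition \ref{stackyprop} reproves the stacky version \cite[Corollary 4.13]{Pri2}. We do not revisit the applications to twistor functors and Poisson structures in \cite[\S\S 5--6]{Pri2}.

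The only earlier proof we know is the original one, which has three stages. The first puts a model structure on dg algebras with functional calculus. For commutative algebras this is imported from \cite{CR,Nui}. For non-commutative algebras it comes from a transfer theorem, whose hypothesis is checked using a non-commutative Hadamard lemma, a description of FEFC ideals by completed tensor products, and a contracting homotopy which must be shown to converge and to preserve those ideals \cite[Lemmas 2.9, 2.10, 2.24]{Pri2}. The second stage constructs a left adjoint to the forgetful functor and identifies its unit on cofibrant objects \cite[Propositions 1.16, 3.2]{Pri2}. The third combines the adjunction with cofibrant replacement \cite[Lemma 1.18]{Pri2}.

Our proof dispenses with the model structures and the adjunction. A one-line estimate on monomials shows that any differential prescribed on the generators of a free algebra makes it a complete topological dg algebra. We can therefore resolve an abstract algebra $A$ by a topological algebra $QA$ from the outset, and a single augmentation $QA \to A$ shows that $Q$ is inverse to the forgetful functor on both sides. The whole argument is contained in \S\S \ref{qfsn}--\ref{compsn}. Its only external input is that natural weak equivalences become equivalences on simplicial localisation. It also proves more: nothing is divided by an integer, so the theorem holds in positive characteristic, where the commutative model structure does not exist (Example \ref{charpex}).

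The ingredients we retain are not new. The weighted norms, and the fact that they force a series to involve only finitely many variables, come from the proof of \cite[Proposition 1.16]{Pri2}, which follows an argument of Prosmans; compare \cite{Hir} for holomorphic functions on $\Cx^{\N}$. The seminorms $\|x\|+\|\delta x\|$ are used in \cite[Lemma 2.22]{Pri2} for finitely generated free dg algebras. The resolution is the standard functorial form of Tate's process for killing cycles \cite{Tat}, as in \cite[Example 7]{Gar} for chain complexes, and it appears in the proof of \cite[Corollary 1.19]{Pri2} to handle subcategories. Using such a resolution in place of a model structure is the method of deformations from \cite{DHKS}. Our contribution is to show that, with the estimate \eqref{keyest}, these ingredients alone prove the theorem. A different comparison, with derived bornological algebras, is studied in \cite{BKK}.

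\medskip
The paper is organised as follows.

Section \ref{defsn} recalls the definitions, in a form which treats commutative and non-commutative algebras together. Section \ref{qfsn} contains the analysis, and Section \ref{compsn} constructs the resolution and proves the theorem. Section \ref{varsn} deals with stacky algebras and other bases. In particular, the theorem extends to Fr\'echet base algebras admitting a continuous norm, but fails over $\Cx^{\N}$.

\subsection*{Notation}

We fix a commutative Banach ring $R$, meaning a commutative ring complete for a submultiplicative norm with $|\pm 1|=1$. This includes the complete valued $\Q$-algebras and the commutative Banach algebras used as bases in \cite{Pri2}. Seminorms on $R$-modules satisfy $\|\lambda x\|\le |\lambda|\|x\|$, and complete spaces are Hausdorff.

All gradings are non-negative, and elements of graded objects are homogeneous. Algebras are unital associative $R$-algebras, and differentials $\delta$ are $R$-linear graded derivations of degree $-1$ with $\delta^2=0$. A quasi-isomorphism is a morphism inducing isomorphisms on abstract homology groups.

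Sections \ref{defsn}--\ref{compsn} can be read in either of two ways. In the \emph{associative case} there is no further condition on algebras. In the \emph{commutative case} all algebras are graded-commutative and odd elements square to zero, the latter being automatic when $2$ is invertible.

\tableofcontents

\section{Functional calculus and topological dg algebras}\label{defsn}

\subsection{Algebras with functional calculus}

For a graded set $S$, let $W(S)$ be the monomial basis of the free algebra on $S$. In the associative case it consists of all words in $S$. In the commutative case we order $S$ and take the non-decreasing words with no repeated odd letter. In either case, a product of two monomials is zero or a monomial up to sign. We write $|w|$ for the length of $w$.

\begin{definition}
For a finite graded set $T$, let $\cF_T$ be the graded algebra which in degree $n$ consists of the series
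\[
 \sum_{w \in W(T)_n}\lambda_w w \quad\text{with } \lambda_w \in R \text{ and } \sum_w |\lambda_w|r^{|w|}<\infty \text{ for all } r>0.
\]
For an arbitrary graded set $S$, let $\cF_S$ be the union of the algebras $\cF_T$ over finite subsets $T \subset S$.
\end{definition}

In the commutative case, $\cF_S=\cF_{S_0}[S_{>0}]$ is the algebra denoted $\cO^{\mathrm{an}}(\mathbb{A}^{S_0}_R)[S_+]$ in \cite{Pri2}.

Given finite $T,T'$, an element $f=\sum\lambda_w w \in \cF_{T}$ and a graded map $g \co T \to \cF_{T'}$, substitution gives an element $f(g)=\sum\lambda_w w(g)$ of $\cF_{T'}$. Applying the Leibniz rule to $f$ term by term gives an element $df \in \cF_{T\sqcup dT}$. Here $dt$ is a new variable of degree $\deg t-1$, to be read as $0$ when $\deg t=0$.

\begin{definition}\label{Cdef}
An object of the category $\cC$ is a dg algebra $A$ together with an element $f(a)\in A_{\deg f}$ for each finite graded set $T$, each $f \in \cF_T$ and each graded map $a \co T \to A$. This must be the usual value when $f$ is a polynomial, and must satisfy the substitution and chain rules
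\begin{align}
 (f(g))(a)&=f(g(a)), \label{subst}\\
 \delta(f(a))&=(df)(a,\delta a). \label{chain}
\end{align}
Morphisms are dg algebra homomorphisms $\phi$ with $\phi(f(a))=f(\phi a)$.
\end{definition}

By \eqref{subst}, enlarging $T$ does not change $f(a)$. Thus $f(a)$ is defined for all $f \in \cF_S$ and $a \co S \to A$, with $S$ arbitrary.

In the associative case, $\cC$ is the category of FEFC-DGAs, in the explicit form given after \cite[Definition 2.23]{Pri2}. In the commutative case it is the category of EFC-DGAs of \cite[Definition 1.5]{Pri2}. That definition only specifies operations on $A_0$, but they extend uniquely by linearity and multiplicativity to $\cF_T=\cF_{T_0}[T_{>0}]$. Then \eqref{subst} persists because $f \mapsto f(a)$ is a ring homomorphism, and \eqref{chain} is the Leibniz rule because $\delta A_0=0$.

\subsection{Complete topological dg algebras}

\begin{definition}\cite[Definitions 1.13, 1.14]{Pri2}\label{Tdef}
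An object of the category $\cT$ of complete LDMC dg algebras is a dg algebra $B$ with a complete topology in each degree, defined by some family of seminorms on $B$ satisfying
\[
 \|1\|=1,\qquad \|xy\|\le\|x\|\|y\|,\qquad \|\delta x\|\le \|x\|.
\]
Morphisms are dg algebra homomorphisms which are continuous in each degree.
\end{definition}

For $B \in \cT$, $f=\sum\lambda_w w\in \cF_T$ and $b \co T \to B$, the series $f(b):=\sum \lambda_w w(b)$ converges absolutely for each defining seminorm. Rearranging series gives \eqref{subst}, continuity of $\delta$ gives \eqref{chain}, and continuous homomorphisms preserve these sums. This defines the forgetful functor
\[
 U \co \cT \to \cC,
\]
which is faithful.

\section{Quasi-free algebras}\label{qfsn}

\begin{definition}
A \emph{weight} on a graded set $S$ is a function $\rho \co S \to [1,\infty)$, extended multiplicatively to $W(S)$. For a formal series $x=\sum_{w \in W(S)_n}\lambda_w w$, set
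\[
 \|x\|_{\rho}:=\sum_w |\lambda_w|\rho(w) \in [0,\infty].
\]
\end{definition}

\begin{lemma}\label{completelemma}
A formal series $x$ lies in $\cF_S$ if and only if $\|x\|_{\rho}<\infty$ for every weight $\rho$. The norms $\|-\|_{\rho}$ are submultiplicative, and they define a complete topology on $\cF_S$ in which the polynomials are dense.
\end{lemma}
\begin{proof}
Weights are bounded on finite sets, so elements of $\cF_S$ have finite norms. Conversely, suppose that all the norms of $x$ are finite. For each letter $s$ occurring in $x$, choose a monomial $w_s$ containing $s$ with $\lambda_{w_s}\ne 0$, and put $\rho(s):=1+|\lambda_{w_s}|^{-1}$. Put $\rho:=1$ on the other letters. Each $w_s$ contributes at least $1$ to $\|x\|_{\rho}$, so there are only finitely many distinct monomials $w_s$, and hence only finitely many letters in $x$. The constant weights now show that $x \in \cF_S$.

Submultiplicativity can be checked on monomials, and each element is the limit of its finite partial sums. A Cauchy net converges coefficientwise to a formal series $x$. Passing to the limit in the Cauchy condition shows, for each $\rho$, that $\|x\|_{\rho}$ is finite and that the net converges to $x$ in that norm. By the first paragraph, $x \in \cF_S$.
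\end{proof}

\begin{lemma}\label{derlemma}
Any map $\delta \co S \to \cF_S$ of degree $-1$ extends uniquely to a continuous derivation of $\cF_S$. If $\delta^2s=0$ for all $s \in S$, then $(\cF_S,\delta)$ lies in $\cT$.
\end{lemma}
\begin{proof}
Extend $\delta$ to polynomials by the Leibniz rule. Given a weight $\rho$, define another by $\rho'(s):=\rho(s)+\|\delta s\|_{\rho}$. For a monomial $w=s_1\cdots s_k$, expanding the product $\rho'(w)$ gives
\[
 \|w\|_{\rho}+\|\delta w\|_{\rho}\le \rho(w)+\sum_{i=1}^k \|\delta s_i\|_{\rho}\prod_{j \ne i}\rho(s_j)\le \rho'(w).
\]
Writing $\|x\|^{\delta}_{\rho}:=\|x\|_{\rho}+\|\delta x\|_{\rho}$, we therefore have
\begin{equation}\label{keyest}
 \|x\|_{\rho}\le \|x\|^{\delta}_{\rho}\le \|x\|_{\rho'}
\end{equation}
for all polynomials $x$. By Lemma \ref{completelemma}, $\delta$ extends uniquely to a continuous derivation, and \eqref{keyest} holds on all of $\cF_S$. In particular, the norms $\|-\|^{\delta}_{\rho}$ define the topology. They send $1$ to $1$, and they are submultiplicative because
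\[
 \|xy\|^{\delta}_{\rho}\le \|x\|_{\rho}\|y\|_{\rho}+\|\delta x\|_{\rho}\|y\|_{\rho}+\|x\|_{\rho}\|\delta y\|_{\rho}\le \|x\|^{\delta}_{\rho}\|y\|^{\delta}_{\rho}.
\]
Finally, $\delta^2$ is a continuous derivation, so it is zero if it vanishes on $S$. In that case $\|\delta x\|^{\delta}_{\rho}=\|\delta x\|_{\rho}\le \|x\|^{\delta}_{\rho}$.
\end{proof}

We call these objects $(\cF_S,\delta)$ of $\cT$ \emph{quasi-free}. Their functional calculus is substitution of series.

\begin{lemma}\label{maplemma}
Let $P=(\cF_S,\delta)$ be quasi-free.
\begin{enumerate}
 \item For $A \in \cC$, a graded map $a \co S \to A$ satisfying $(\delta s)(a)=\delta(a(s))$ for all $s \in S$ extends uniquely to a morphism $UP \to A$.
 \item For $B \in \cT$, every morphism $UP \to UB$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota \co S \to \cF_S$ be the inclusion. Since $f=f(\iota)$, the only possible extension of $a$ is $\phi(f):=f(a)$. By \eqref{subst} it preserves all the operations, including the algebra structure. The hypothesis says that $\phi\delta\iota=\delta a$, so \eqref{chain} gives
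\[
 \phi(\delta f)=\phi((df)(\iota,\delta\iota))=(df)(a,\delta a)=\delta\phi(f).
\]

A morphism $UP \to UB$ likewise has the form $f \mapsto f(b)$ for some $b \co S \to B$. For each defining seminorm on $B$, we have $\|f(b)\|\le \|f\|_{\rho}$ with $\rho(s):=1+\|b(s)\|$.
\end{proof}

\section{The comparison}\label{compsn}

\subsection{Topological resolutions}

\begin{proposition}\label{resnprop}
There is a functor $Q \co \cC \to \cT$ taking quasi-free values, together with a natural quasi-isomorphism $\eps_A \co UQA \to A$.
\end{proposition}
\begin{proof}
We construct $QA=(\cF_S,\delta)$ and $\eps$ by recursion on the degree of the generators, starting from $\cF_{\emptyset}=R$. Note that $\cF_S$ agrees with $\cF_{S_{<n}}$ in degrees below $n$.

Suppose that $(\cF_{S_{<n}},\delta)$ and its morphism $\eps$ to $A$ have been constructed. Call a pair $(a,z)\in A_n \times (\cF_{S_{<n}})_{n-1}$ \emph{admissible} if $\delta z=0$ and $\eps z=\delta a$. Let $S_n$ contain one generator $[a,z]$ for each non-zero admissible pair, write $[0,0]:=0$, and set
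\[
 \delta[a,z]:=z,\qquad \eps[a,z]:=a.
\]
The two admissibility conditions are exactly the hypotheses of Lemmas \ref{derlemma} and \ref{maplemma}(1). Those lemmas therefore extend $\delta$ and $\eps$ to $\cF_{S_{\le n}}$, and at the end of the recursion to $\cF_S$.

Every cycle $a$ in $A$ is the image of the cycle $[a,0]$. If $z$ is a cycle in $QA$ whose image is a boundary $\delta a$, then $z=\delta[a,z]$. Hence $\eps$ is a quasi-isomorphism.

Given $\phi \co A \to A'$ in $\cC$, we define $Q\phi$ recursively by
\[
 Q\phi[a,z]:=[\phi a,Q\phi(z)].
\]
To justify this, assume that $Q\phi$ is a morphism on $\cF_{S_{<n}}$ with $\eps\circ Q\phi=\phi\circ\eps$. For $[a,z]\in S_n$, the element $Q\phi(z)$ is then a cycle with image $\phi\eps z=\delta\phi a$, so the pair on the right is admissible. The formula commutes with $\delta$ on generators, so Lemma \ref{maplemma} extends it to a continuous morphism on $\cF_{S_{\le n}}$. The identity $\eps\circ Q\phi=\phi\circ\eps$ holds on generators, hence everywhere. The same lemma then gives $Q\phi$ on all of $\cF_S$. Induction on the degree of the generators shows that $Q$ preserves identities and composition.
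\end{proof}

\subsection{The equivalence}

We use one standard property of simplicial localisation \cite[Proposition 3.5]{DK}: if two functors preserve weak equivalences and are related by a natural weak equivalence, then they induce equivalent functors on localisations.

\begin{theorem}\label{mainthm}
Let $R$ be a commutative Banach ring. In both the commutative and associative cases, the forgetful functor $U \co \cT \to \cC$ becomes an equivalence of $\infty$-categories after simplicial localisation at quasi-isomorphisms, with inverse induced by $Q$. This remains true when $\cT$ is replaced by any full subcategory $\cD$ containing the quasi-free algebras.
\end{theorem}
\begin{proof}
The functor $Q$ takes values in $\cD$, and $\eps \co UQ \to \id_{\cC}$ is a natural quasi-isomorphism. By the two-out-of-three property, $Q$ preserves quasi-isomorphisms, as does $U$ by definition.

For $B \in \cD$, the map $\eps_{UB}$ is continuous by Lemma \ref{maplemma}(2), so it is a quasi-isomorphism $QUB \to B$ in $\cD$. It is natural in $B$ because $U$ is faithful. Thus both $UQ$ and $QU$ become equivalent to the identity on localisation.
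\end{proof}

\begin{remark}
It follows that a functor $F$ on $\cD$ which inverts quasi-isomorphisms descends to $\cC$ as $F\circ Q$, and likewise for natural transformations. This is the form in which the theorem is used to construct the Riemann--Hilbert map on FEFC-DGAs in \cite[\S 5]{Pri2}.
\end{remark}

\section{Stacky algebras and other base rings}\label{varsn}

\subsection{Stacky dg algebras}

The stacky algebras of \cite[\S 4]{Pri2} are associative algebras $A^i_n$ with an additional non-negative cochain grading, and with a second differential $\pd \co A^i_n \to A^{i+1}_n$ commuting with $\delta$. Each differential is a derivation for its own grading. In Definition \ref{Cdef} one takes bigraded sets $T$ and imposes the chain rule for both differentials. In Definition \ref{Tdef} one also requires $\|\pd x\|\le\|x\|$. A levelwise quasi-isomorphism is a morphism inducing isomorphisms on $\HH_*(A^i,\delta)$ for all $i$.

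\begin{proposition}\label{stackyprop}
Theorem \ref{mainthm} holds for stacky algebras and levelwise quasi-isomorphisms, the quasi-free objects being those of the form $(\cF_S,\delta,\pd)$ for bigraded sets $S$.
\end{proposition}
\begin{proof}
Lemma \ref{completelemma} is unchanged. In Lemma \ref{derlemma}, the estimate \eqref{keyest} applies to each derivation. The relations $\delta^2=\pd^2=\delta\pd-\pd\delta=0$ can be checked on generators, by the Leibniz rule and continuity. The norms $\|x\|^{\delta}_{\rho}+\|\pd x\|^{\delta}_{\rho}$ then define the topology, are submultiplicative, and are not increased by either differential. Lemma \ref{maplemma} holds with its hypothesis imposed for both differentials.

In Proposition \ref{resnprop}, we still use recursion on the chain degree $n$, now taking admissible pairs in each cochain degree, and we set
\[
 \pd[a,z]:=[\pd a,\pd z].
\]
The pair on the right is admissible because $\pd$ commutes with $\delta$ and $\eps$ at the previous stage. We have $\pd^2[a,z]=[0,0]=0$, and the defining formulae show that $\pd$ commutes with $\delta$, $\eps$ and $Q\phi$ on the new generators. The remaining arguments of \S \ref{compsn} apply unchanged.
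\end{proof}

\subsection{Other base rings}

The following standard example shows that Theorem \ref{mainthm} covers cases in which the model structure used in \cite{Pri2} is unavailable.

\begin{example}\label{charpex}
Let $R$ be a complete valued field of characteristic $p$, and work in the commutative case. Take $P=R[x,y]$ with $\deg x=2$ and $\delta x=y$. Morphisms $P \to A$ correspond to elements of $A_2$, so $R \to P$ has the left lifting property with respect to all morphisms which are surjective in positive degrees. It is not a quasi-isomorphism, because $x^p$ is a cycle but not a boundary. Hence no model structure on $\cC$ has those morphisms as fibrations and quasi-isomorphisms as weak equivalences.
\end{example}

\begin{remark}
The theorem also holds under stricter conventions for seminorms. If the norm on $R$ is multiplicative, requiring $\|\lambda x\|=|\lambda|\|x\|$ just selects a full subcategory $\cD$ containing the quasi-free algebras. If $R$ is non-Archimedean and all seminorms are required to be ultrametric, replace sums by maxima in the definitions of $\|-\|_{\rho}$ and $\|-\|^{\delta}_{\rho}$. The criterion in Lemma \ref{completelemma} becomes $|\lambda_w|\rho(w)\to 0$ for all $\rho$. It describes the same algebra, because a finite set $T$ has at most $|T|^k$ monomials of length $k$, and the proofs are otherwise the same.
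\end{remark}

Finally, one can take the base $R$ to be a commutative locally multiplicatively convex Fr\'echet algebra, as in \cite[Definitions 1.14 and 2.1]{Pri2}. The convergence condition defining $\cF_T$ is then imposed for every continuous seminorm on $R$, and objects of $\cT$ are complete LDMC dg algebras with a continuous central homomorphism from $R$.

\begin{proposition}\label{frechetprop}
Theorem \ref{mainthm} and Proposition \ref{stackyprop} hold over any such Fr\'echet algebra $R$ which admits a continuous norm.
\end{proposition}
\begin{proof}
Use the seminorms $\sum_w q(\lambda_w)\rho(w)$ on $\cF_S$, where $q$ runs over the continuous submultiplicative seminorms on $R$ with $q(1)=1$. One such $q$ is a norm, and we use it to choose the weight in Lemma \ref{completelemma}. The proof of Lemma \ref{derlemma} applies to each $q$ separately. In Lemma \ref{maplemma}(2), take $q(\lambda):=\|\lambda\cdot 1\|$. The arguments of \S \ref{compsn} use only these three lemmas, and the stacky modifications are as before.
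\end{proof}

The hypothesis on $R$ cannot be omitted.

\begin{example}
Let $R=\Cx^{\N}$, with co-ordinate idempotents $e_n$. Its functional calculus is computed co-ordinatewise, so descends to the non-zero quotient $A:=R/\bigoplus_n \Cx e_n$. Suppose that $B \in \cT$ has $\HH_0B\cong A$ as an $R$-algebra. Then $e_n\cdot 1=\delta b_n$ for some $b_n \in B_1$. Since $e_n \to 0$, and an idempotent has seminorm either $0$ or at least $1$, each defining seminorm of $B$ vanishes on all but finitely many of the elements $e_n\cdot 1$. Thus $b:=\sum_n e_nb_n$ converges, and $\delta b=\sum_n e_n\cdot 1=1$. This forces $\HH_0B=0$, a contradiction. Over this base, $U$ is therefore not essentially surjective after localisation.
\end{example}

\end{document}
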